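# Azumaya zesting and a centralizer theorem for $G$-crossed braided extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** $G$-crossed braided zesting twists the tensor product of a $G$-crossed extension $\mathcal C$ of $\mathcal B$ by invertible objects. It reaches exactly the extensions with the same homomorphism $G\to\mathrm{Pic}(\mathcal B)$. We replace invertible objects by invertible bimodules over algebras in a $G$-stable subcategory $\mathcal A$, and determine the range of this construction. Zesting data in $\mathcal A$ correspond bijectively to extensions whose $G$-action is identified with that of $\mathcal C$ on the centralizer of $\mathcal A$. Semisimplicity is not needed. For Tannakian $\mathcal A$ we obtain an exact count, and determine the gauging obstructions, in terms of relative group cohomology.

## 1. Introduction

Throughout, $\Bbbk$ is algebraically closed of characteristic zero and $G$ is a finite group. Tensor categories are finite but not necessarily semisimple. Tensor subcategories are full and closed under subquotients. A *$G$-extension* of $\mathcal B$ is a faithfully $G$-graded tensor category with trivial component $\mathcal B$. Equivalences of extensions preserve degrees and are the identity on $\mathcal B$. "$G$-crossed" means $G$-crossed braided, with right actions as in [Z2]. A prime denotes the Müger centralizer.

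### Known results

The $G$-crossed extensions of a braided category $\mathcal B$ correspond to monoidal 2-functors $G\to\mathbf{Pic}(\mathcal B)$ [ENO, DN21].

Delaney, Galindo, Plavnik, Rowell and Zhang give an explicit way to pass from one extension to another. Their zested product is $X\otimes Y\otimes\lambda(g,h)$, with $\lambda(g,h)\in\mathcal B$ invertible [Z2, Theorem 3.8]. We call this *ordinary zesting*. For fusion categories, two extensions are related by ordinary zesting if and only if they define the same homomorphism $G\to\mathrm{Pic}(\mathcal B)$ [Z2, Theorem 3.12].

Skeletal versions of this construction, with relative obstruction formulas, are in [BC, ABK]. Non-semisimple zesting by invertible objects is studied in [AGM]. The condensed fiber product [Z3] combines two $G$-crossed categories along a subcategory that is required to be pointed, symmetric and transparent in both trivial components. Extensions whose action on a subcategory of the Drinfeld center is trivialized are described by an enriched Brauer–Picard 2-group in [JMPP].

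### New results

Let $\mathcal C$ be a $G$-crossed extension of $\mathcal B$, with action $T^{\mathcal C}_g(x)=x^g$. Let $\mathcal A\subset\mathcal B$ be a $G$-stable tensor subcategory. A *zesting datum over $\mathcal A$*, defined in §3, is a triple $\zeta=(R,\lambda,\nu)$ of algebras $R_g\in\mathcal A$, invertible bimodules $\lambda_{g,h}\in\mathcal A$, and isomorphisms $\nu_{g,h,k}$. It defines a category $\mathcal C^\zeta$ by

$$\mathcal C^\zeta_g=\{\text{right }R_g\text{-modules in }\mathcal C_g\},\qquad X\circledast Y=(X\otimes Y)\otimes_{R_g^h\otimes R_h}\lambda_{g,h}.\tag{1}$$

Ordinary zesting is the case $R_g=\mathbf 1$. The set $\mathrm{Zest}(G,\mathcal A)$ of equivalence classes of data depends only on the braided category $\mathcal A$ and its $G$-action.

Let $\mathcal E=\mathcal B'$ be the Müger center. In any $G$-crossed extension $\mathcal D$, the double braiding gives a canonical trivialization $\epsilon^{\mathcal D}_g:\mathrm{id}_{\mathcal E}\to T^{\mathcal D}_g|_{\mathcal E}$ (see §6).

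**Theorem 1.** *Let $\mathcal B$ be a braided tensor category, $\mathcal C$ a $G$-crossed extension, and $\mathcal A\subset \mathcal B$ a $G$-stable tensor subcategory containing $\mathcal E$. Then $\zeta\mapsto\mathcal C^\zeta$ gives a bijection from $\mathrm{Zest}(G,\mathcal A)$ to the equivalence classes of pairs $(\mathcal D,\eta)$, where*

- *$\mathcal D$ is a $G$-crossed extension of $\mathcal B$, and*
- *$\eta:T^{\mathcal D}|_{\mathcal A'}\to T^{\mathcal C}|_{\mathcal A'}$ is an isomorphism of actions with $\eta_g\epsilon_g^{\mathcal D}=\epsilon_g^{\mathcal C}$ on $\mathcal E$.*

An isomorphism of actions is a family of monoidal natural isomorphisms $\eta_g$ compatible with the compositors. An equivalence of extensions induces an isomorphism of their actions, and an equivalence of pairs must intertwine the $\eta$'s.

**Corollary 2.** *Let $\mathcal C,\mathcal D$ be $G$-crossed extensions of $\mathcal B$.*

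1. *$\mathcal D$ is a zesting of $\mathcal C$ over $\mathcal B$, by a datum that is unique up to equivalence.*
2. *$\mathcal D$ is a zesting of $\mathcal C$ over $\mathcal E$ if and only if there is an isomorphism $\eta$ of the two actions on $\mathcal B$ compatible with $\epsilon$. The classes of such pairs $(\mathcal D,\eta)$ are in bijection with the classes of $G$-crossed extensions of $\mathcal E$.*
3. *One can take all $R_g=\mathbf 1$ in part 1 if and only if the two homomorphisms $G\to\mathrm{Pic}(\mathcal B)$ agree.*

For fusion categories, part 3 is [Z2, Theorem 3.12]. Part 1 is in substance the classification of [ENO, DN21], written using Azumaya algebras [VZ, DN13]. The new content of Theorem 1 is the exact description of the extensions obtained from each subcategory $\mathcal A$, which need not be pointed, symmetric or transparent.

Theorem 1 follows from a more general statement, which needs no braiding on $\mathcal B$. It also extends the associative zesting of [Z1].

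**Theorem 3.** *Let $\mathcal C$ be a $G$-extension of any tensor category $\mathcal B$. Let $\mathcal A\subset\mathcal Z(\mathcal B)$ be any tensor subcategory stable under the induced $G$-action, and let $\mathcal K=\mathcal A'\subset\mathcal Z(\mathcal B)$. Then (1) gives a bijection from $\mathrm{Zest}(G,\mathcal A)$ to the equivalence classes of $G$-extensions $\mathcal D$ of $\mathcal B$ equipped with an isomorphism of actions $T^{\mathcal D}|_{\mathcal K}\cong T^{\mathcal C}|_{\mathcal K}$.*

Since $\mathrm{Zest}(G,\mathcal A)$ does not depend on $\mathcal B$ or $\mathcal C$, it can be computed in any convenient model. A braided action on $\mathrm{Rep}(H)$ determines a group extension $1\to H\to\Gamma\to G\to1$ (see §7). Write $H^n(\Gamma,H;\Bbbk^\times)$ for the cohomology of the normalized cochains on $\Gamma$ that restrict trivially to $H$.

**Theorem 4.** *If $\mathcal A\simeq\mathrm{Rep}(H)$ is Tannakian, then $\mathrm{Zest}(G,\mathcal A)$ is in bijection with $H^3(\Gamma,H;\Bbbk^\times)$.*

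A braided action $T$ on a non-degenerate braided fusion category comes from a $G$-crossed extension exactly when a class $O_4(T)\in H^4(G,\Bbbk^\times)$ vanishes [ENO]. The relative obstruction formulas of [ENO, BC, ABK, Z2] compare actions with the same homomorphism $G\to\mathrm{Aut}^{br}(\mathcal B)$. The next result lets this homomorphism vary.

**Theorem 5.** *In Theorem 1, suppose that $\mathcal B$ is a non-degenerate braided fusion category. Let $\Omega$ be the set of classes $O_4(T)$ of all braided actions $T$ on $\mathcal B$ with $T|_{\mathcal A'}\cong T^{\mathcal C}|_{\mathcal A'}$. Then $\Omega$ depends only on $\mathcal A$ and $T^{\mathcal C}|_{\mathcal A}$. If $\mathcal A\simeq\mathrm{Rep}(H)$, then*

$$\Omega=\ker\big(H^4(G,\Bbbk^\times)\to H^4(\Gamma,H;\Bbbk^\times)\big).$$

*In particular, if $\Gamma\to G$ splits, every such action comes from a $G$-crossed extension.*

## 2. Preliminaries

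Put $\mathcal Z=\mathcal Z(\mathcal B)$. We write $XY$ for $X\otimes Y$. We suppress identity morphisms, associators, and the coherence isomorphisms of group actions. We use the following standard facts.

**(F1)** [ENO, §§6–7; DN21, §8.1] The components of a $G$-extension are invertible $\mathcal B$-bimodule categories. They are exact and indecomposable as one-sided modules. The product induces equivalences $\mathcal C_g\boxtimes_{\mathcal B}\mathcal C_h\simeq\mathcal C_{gh}$.

Conversely, let $\mathcal D$ be a $G$-graded monoidal category with finite abelian components and $\mathcal D_e=\mathcal B$, whose product is right exact and induces such equivalences. Then $\mathcal D$ is rigid, so it is a $G$-extension. Indeed, for $X\in\mathcal D_g$, the module functor $\mathcal B\to\mathcal D_g$, $b\mapsto Xb$, has a left adjoint. Applying $-\boxtimes_{\mathcal B}\mathcal D$ to this adjunction gives one dual of $X$. The functor $b\mapsto bX$ gives the other.

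**(F2)** [ENO, §5; GNN; DN13, §4] Both $z\mapsto z\otimes-$ and $z\mapsto-\otimes z$ are equivalences from $\mathcal Z$ to the category of bimodule endofunctors of $\mathcal C_g$. Comparing them gives a braided right action $z\mapsto z^g$ of $G$ on $\mathcal Z$, and natural isomorphisms $s_{z,X}:zX\to Xz^g$ for $X\in\mathcal C_g$. They satisfy:

- **(S1)** $s_{zw,X}=s_{z,X}\circ s_{w,X}$;
- **(S2)** $s_{z,XY}=s_{z^g,Y}\circ s_{z,X}$;
- **(S3)** for $b\in\mathcal B$, $s_{z,b}$ is the half-braiding of $z$.

In particular $c_{z,w}=s_{z,w}$ is the braiding of $\mathcal Z$.

**(F3)** [EGNO, §§7.6, 7.12] Additive module functors between exact module categories are exact, and their adjoints are module functors. A nonzero module functor with indecomposable exact source is faithful.

**(F4)** [EGNO, §6.1; Sh, §2.2] If $F$ is a surjective tensor functor, every object of its target is a quotient of some $F(X)$. Every object of a Deligne product is a quotient of some $X\boxtimes Y$.

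**(F5)** For a tensor subcategory $\mathcal K\subset\mathcal Z$, let $\mathcal Z_{\mathcal K}(\mathcal Z)$ be the category of objects of $\mathcal Z$ equipped with a half-braiding with $\mathcal K$. Put

$$\ell(z)=(z,c_{z,-}),\qquad r(z)=(z,c^{-1}_{-,z}).$$

Then every object of $\mathcal Z_{\mathcal K}(\mathcal Z)$ is a quotient of some $r(a)\otimes\ell(b)$. To see this, note that $\mathcal Z\boxtimes\mathcal Z^{\rm rev}\simeq\mathcal Z(\mathcal Z)$ [EGNO, §8.6]. The forgetful functor $\mathcal Z(\mathcal Z)\to\mathcal Z_{\mathcal K}(\mathcal Z)$ is dual to the inclusion $\mathcal K\boxtimes\mathcal Z^{\rm op}\subset\mathcal Z\boxtimes\mathcal Z^{\rm op}$, so it is surjective [EGNO, §7.17]. Now apply (F4).

**(F6)** [Sh, §4] For a tensor subcategory $\mathcal A$ of a braided tensor category with Müger center $\mathcal E$, one has $\mathcal A''=\mathcal A\vee\mathcal E$. In particular, $\mathcal A''=\mathcal A$ inside $\mathcal Z$.

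## 3. Zesting data

Let $\mathcal A$ be a braided tensor category with a braided right $G$-action. We consider algebras in $\mathcal A$ labelled by a degree in $G$, and bimodules between algebras of the same degree. Write $U\odot U'$ for the tensor product of bimodules over the middle algebra. Its unit isomorphisms are suppressed.

For algebras $R,S$ of degrees $g,h$, let $R*S=R^h\otimes S$. This is an algebra of degree $gh$, with multiplication defined using $c^{-1}_{R^h,S}:SR^h\to R^hS$. For bimodules $U,V$ of degrees $g,h$, let $U*V=U^h\otimes V$, with both actions defined using the same inverse braiding. The operation $*$ is associative. The braiding $c_{U'^h,V}$ induces an interchange isomorphism

$$\xi:(U\odot U')*(V\odot V')\to(U*V)\odot(U'*V').\tag{2}$$

**Definition.** A *zesting datum over $\mathcal A$* consists of:

- algebras $R_g\in\mathcal A$ of degree $g$;
- invertible $(R_g*R_h,\,R_{gh})$-bimodules $\lambda_{g,h}\in\mathcal A$;
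- bimodule isomorphisms $\nu_{g,h,k}:(\lambda_{g,h}*R_k)\odot\lambda_{gh,k}\to(R_g*\lambda_{h,k})\odot\lambda_{g,hk}$.

We require $R_e=\mathbf 1$, $\lambda_{e,g}=\lambda_{g,e}=R_g$, and $\nu=\mathrm{id}$ whenever an index is $e$. We also require

$$\nu_{h,k,l}\circ\nu_{g,hk,l}\circ(\nu_{g,h,k})^l=\nu_{g,h,kl}\circ\chi\circ\nu_{gh,k,l}.\tag{3}$$

Both sides of (3) are maps

$$(\lambda_{g,h}*R_k*R_l)\odot(\lambda_{gh,k}*R_l)\odot\lambda_{ghk,l}\to(R_g*R_h*\lambda_{k,l})\odot(R_g*\lambda_{h,kl})\odot\lambda_{g,hkl}.$$

Each $\nu$ acts on two adjacent factors, via $\xi$ where needed. The map $\chi$ is

$$(\lambda_{g,h}*R_k*R_l)\odot(R_{gh}*\lambda_{k,l})\xrightarrow{\xi^{-1}}\lambda_{g,h}*\lambda_{k,l}\xrightarrow{\xi}(R_g*R_h*\lambda_{k,l})\odot(\lambda_{g,h}*R_{kl}).$$

An *equivalence* $\zeta\to\zeta'$ consists of invertible $(R_g,R'_g)$-bimodules $u_g\in\mathcal A$ and bimodule isomorphisms

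$$\tau_{g,h}:(u_g*u_h)\odot\lambda'_{g,h}\to\lambda_{g,h}\odot u_{gh}.$$

We require $u_e=\mathbf 1$, $\tau_{e,g}=\tau_{g,e}=\mathrm{id}$, and, with interchanges inserted,

$$\nu_{g,h,k}\circ\tau_{gh,k}\circ(\tau_{g,h})^k=\tau_{g,hk}\circ\tau_{h,k}\circ\nu'_{g,h,k}.\tag{4}$$

The algebras $R_g*R_{g^{-1}}$ are Morita trivial, so the $R_g$ are Azumaya algebras. If all $R_g=\mathbf 1$, then $\chi=c_{\lambda_{g,h}^{kl},\lambda_{k,l}}$, and (3) is the zesting condition of [Z2, Definition 3.1].

## 4. Marked bimodule categories

In §§4–5 we use the setting of Theorem 3. By (F6), $\mathcal A=\mathcal K'$. The notation $x^g$ always refers to the action induced by $\mathcal C$.

A *marking* of a $G$-extension $\mathcal D$ is a family of natural isomorphisms

$$t_{x,Y}:xY\to Yx^g\qquad(x\in\mathcal K,\ Y\in\mathcal D_g)$$

satisfying (S1)–(S3).

A marking is the same as an isomorphism of actions $T^{\mathcal D}|_{\mathcal K}\cong T^{\mathcal C}|_{\mathcal K}$. Indeed, by (S2) and (S3), $t_x$ is an isomorphism of bimodule functors. So (F2), applied to $\mathcal D$, gives $t_{x,Y}=\eta_{g,x}\circ s^{\mathcal D}_{x,Y}$ for a unique isomorphism $\eta_{g,x}:T_g^{\mathcal D}(x)\to x^g$ in $\mathcal Z$. Then (S1) says that $\eta_g$ is monoidal, and (S2) says that $\eta$ respects compositors.

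A *marked bimodule category of degree $g$* is a finite $\mathcal B$-bimodule category with isomorphisms of bimodule functors $t_x:x\otimes-\to-\otimes x^g$, natural in $x\in\mathcal K$ and satisfying (S1).

A *multifunctor* $\Phi:\mathcal M_1\times\dots\times\mathcal M_n\to\mathcal N$ is a functor that is right exact in each variable, $\mathcal B$-balanced between neighbouring variables, and a bimodule functor for the outer actions. Equivalently, it is a right exact bimodule functor on $\mathcal M_1\boxtimes_{\mathcal B}\dots\boxtimes_{\mathcal B}\mathcal M_n$.

Suppose that $\mathcal M_i$ is marked of degree $g_i$ and $\mathcal N$ is marked of degree $g=g_1\cdots g_n$. We call $\Phi$ *marked* if the composite

$$x\Phi(X_1,\dots,X_n)\cong\Phi(xX_1,\dots)\xrightarrow{t}\Phi(X_1x^{g_1},X_2,\dots)\cong\Phi(X_1,x^{g_1}X_2,\dots)\xrightarrow{t}\cdots\cong\Phi(X_1,\dots,X_n)x^g$$

is the marking of $\mathcal N$. For a marked extension, (S2) says that its product is marked. Equivalences of marked extensions are those whose components are marked.

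### Module categories and bimodules

For an algebra $R\in\mathcal Z$, let $\mathcal C_g(R)$ be the category of right $R$-modules in $\mathcal C_g$. It is a $\mathcal B$-bimodule category: $R$ acts on $bX$ in the evident way, and on $Xb$ through $s_{R,b}^{-1}$.

By naturality and (S2), the map $s_{x,X}$ is $R$-linear whenever $c_{x^g,R}=c^{-1}_{R,x^g}$. Hence for $R\in\mathcal A$ the category $\mathcal C_g(R)$ is marked by $s$.

For $X\in\mathcal C_g(R)$ and $Y\in\mathcal C_h(S)$, the object $XY$ is an $R*S$-module via

$$XYR^hS\xrightarrow{s^{-1}_{R,Y}}XRYS\to XY.$$

The map $s_{U,Y}:XUYV\to XYU^hV$ induces a module isomorphism

$$\xi:(X\odot U)(Y\odot V)\to(XY)\odot(U*V).\tag{5}$$

Indeed, by (S1) and naturality, $s_{RU,Y}$ identifies the $R$-balancing relations on the two sides. By (S2) and naturality, $s_{U,YS}$ identifies the $S$-balancing relations. The same identities give linearity for the remaining right actions. This argument also justifies (2).

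Let $R=R_1*\dots*R_n$, where $R_i$ has degree $g_i$, and put $g=g_1\cdots g_n$. An $(R,S)$-bimodule $U\in\mathcal Z$ defines a multifunctor

$$\Phi_U:\prod_i\mathcal C_{g_i}(R_i)\to\mathcal C_g(S),\qquad\Phi_U(X_1,\dots,X_n)=(X_1\cdots X_n)\odot U.$$

Its right $\mathcal B$-module structure comes from the half-braiding of $U$. The maps (5) give isomorphisms of multifunctors

$$\Phi_V(\Phi_{U_1},\dots,\Phi_{U_m})\cong\Phi_{(U_1*\dots*U_m)\odot V},\tag{6}$$

natural in $U_i$ and $V$. They are unital, and associative under iterated substitution when the resulting bimodules are identified by (2). To check associativity, lift the maps to the tensor products before taking quotients. Each composite moves the same bimodule factors to the right across the same later factors by $s$. By (S1) and (S2), the grouping of these moves does not matter.

The next lemma is an Eilenberg–Watts argument; compare [DN13, §3].

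**Lemma 6.**

1. *The tensor product induces an equivalence $\mathcal C_{g_1}(R_1)\boxtimes_{\mathcal B}\dots\boxtimes_{\mathcal B}\mathcal C_{g_n}(R_n)\simeq\mathcal C_g(R)$.*
2. *The functor $U\mapsto\Phi_U$ is an equivalence from $(R,S)$-bimodules in $\mathcal Z$ to multifunctors. The bimodule $U$ is invertible if and only if $\Phi_U$ induces an equivalence on the relative Deligne product.*
3. *If all $R_i$ and $S$ lie in $\mathcal A$, then $\Phi_U$ is marked if and only if $U\in\mathcal A$.*

*Proof.* (1) A right exact functor on $\mathcal C_g(R)$ is the same as a right exact functor $F$ on $\mathcal C_g$ with an associative unital action $F(XR)\to F(X)$. In one direction, restrict to free modules. In the other, send a module $X$ to the coequalizer of $F(XR)\rightrightarrows F(X)$.

Apply this in each variable. A balanced functor on $\prod\mathcal C_{g_i}(R_i)$ becomes a balanced functor on $\prod\mathcal C_{g_i}$ with $n$ commuting actions by balanced transformations. By (F1), the latter functor is $F(X_1\cdots X_n)$ for a right exact functor $F$ on $\mathcal C_g$.

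Moving $R_i$ to the far right by $s$ turns the $i$th action into an action $a_i$ of $\tilde R_i=R_i^{g_{i+1}\cdots g_n}$ on $F$. For $i<j$, commutation of the actions becomes

$$a_ia_j=a_ja_i\circ c_{\tilde R_i,\tilde R_j}\quad\text{on }F(X\tilde R_i\tilde R_j).$$

These are exactly the relations for an action of $R$. Thus $\mathcal C_g(R)$ has the required universal property.

(2) By part 1 we may take $n=1$. A right exact bimodule functor $\mathcal C_g(R)\to\mathcal C_g(S)$ is a bimodule endofunctor $F$ of $\mathcal C_g$ with commuting actions $F(XR)\to F(X)$ and $F(X)S\to F(X)$ by bimodule transformations. By (F2), $F\cong-\otimes U$ with $U\in\mathcal Z$, and the actions are precisely an $(R,S)$-bimodule structure on $U$. The same argument identifies morphisms. Composition corresponds to $\odot$, which gives the statement on invertibility.

(3) Every module is a quotient of a free one, so it suffices to test on free modules $X_iR_i$. There $\Phi_U$ has value $XU$, where $X=X_1\cdots X_n$. The two maps $xXU\to XUx^g$ to be compared are

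$$c_{x^g,U}\circ s_{x,X}\qquad\text{and}\qquad c_{U,x^g}^{-1}\circ s_{x,X}.$$

They agree for all $x\in\mathcal K$ exactly when $U\in\mathcal K'=\mathcal A$. ∎

A quasi-inverse of a marked equivalence is marked. So a bimodule in $\mathcal A$ that is invertible in $\mathcal Z$ is already invertible in $\mathcal A$.

### Descent to the centralizer

The next lemma is the main step. For braided $\mathcal B$ and $\mathcal A=\mathcal B$, it is closely related to the description of $\mathrm{Pic}(\mathcal B)$ in [DN13]. For fusion $\mathcal B$ and $\mathcal A=\mathcal E$, it is related to the study of braided module categories in [JR]. The use of two copies of a braided category inside a center follows [Sh, §4].

**Lemma 7.** *Let $\mathcal N$ be a marked bimodule category of degree $g$ that is exact and indecomposable as a left $\mathcal B$-module. Then there are an algebra $R\in\mathcal A$ and a marked equivalence $\mathcal N\simeq\mathcal C_g(R)$.*

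*Proof.* Put $\mathcal M=\mathcal C_g$. By (F3), all bimodule functors between $\mathcal M$ and $\mathcal N$, including endofunctors, are exact and have adjoints.

*Step 1: two lifts of a bimodule functor.* For $\mathcal P,\mathcal Q\in\{\mathcal M,\mathcal N\}$, let $\mathcal H(\mathcal P,\mathcal Q)$ be the category of pairs $(F,\phi)$. Here $F:\mathcal P\to\mathcal Q$ is a bimodule functor, and

$$\phi_x:F(x\otimes-)\to x\otimes F(-)$$

are isomorphisms of bimodule functors, natural and multiplicative in $x\in\mathcal K$. Morphisms are bimodule transformations commuting with $\phi$. Such pairs compose as module functors do.

Every bimodule functor $F$ has two lifts to $\mathcal H$. The lift $\ell(F)$ uses the left module structure of $F$. The lift $r(F)$ uses

$$F(xX)\xrightarrow{t}F(Xx^g)\cong F(X)x^g\xrightarrow{t^{-1}}xF(X).$$

The required properties of $\phi$ follow from (S1) and the naturality of the module constraints of $F$. Both lifts respect composition and bimodule transformations, and therefore adjunctions. By definition, $F$ is marked if and only if $\ell(F)=r(F)$.

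The equivalence $z\mapsto z\otimes-$ of (F2) identifies $\mathcal H(\mathcal M,\mathcal M)$ with $\mathcal Z_{\mathcal K}(\mathcal Z)$. The first lift of $z\otimes -$ has half-braiding $c_{z,x}$. By (S2), the second has half-braiding $s_{x,zX}^{-1}\circ s_{x,X}=c_{x,z}^{-1}$. So these lifts are the functors $\ell$ and $r$ of (F5).

*Step 2: a nonzero marked functor exists.* Choose a nonzero bimodule functor $F:\mathcal M\to\mathcal N$. For example, take $\underline{\mathrm{Hom}}(m,-)\otimes n$ with $m,n\neq0$, using the internal Hom over $\mathcal B\boxtimes\mathcal B^{\rm op}$. Let $F^\vee$ be its right adjoint.

The object $r(F^\vee)\ell(F)$ of $\mathcal H(\mathcal M,\mathcal M)$ is nonzero. By (F5), there are bimodule endofunctors $a,b$ of $\mathcal M$ and a nonzero morphism

$$r(a)\ell(b)\to r(F^\vee)\ell(F).$$

Let $b^\dagger$ be left adjoint to $b$. By adjunction we obtain a nonzero morphism

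$$f:r(Fa)\to\ell(Fb^\dagger)$$

in $\mathcal H(\mathcal M,\mathcal N)$. Factor the underlying bimodule transformation through its image:

$$Fa\xrightarrow{p}F_0\xrightarrow{i}Fb^\dagger.$$

The map $p$ commutes with the $r$-structures, and $i$ commutes with the $\ell$-structures. Since $f=ip$ is a morphism in $\mathcal H$, we get

$$i\circ\ell(F_0)_x\circ p=i\circ r(F_0)_x\circ p.$$

As $p$ is epic and $i$ is monic, $\ell(F_0)=r(F_0)$. So $F_0$ is nonzero and marked.

*Step 3: monadicity.* The structure $\phi$ on a right adjoint is determined, by taking mates, by that on the left adjoint. Hence $F_0^\vee$ is marked. By (F3) it is exact and faithful. Beck's theorem therefore identifies $\mathcal N$ with the category of modules over the monad $F_0^\vee F_0$ on $\mathcal M$.

By (F2), this monad is $-\otimes R$ for an algebra $R\in\mathcal Z$. The monad is a marked functor, so $R\in\mathcal A$ by Lemma 6(3). The comparison equivalence $\mathcal N\to\mathcal C_g(R)$ is a bimodule functor lifting $F_0^\vee$, so it is marked. ∎

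## 5. Proof of Theorem 3

**Construction.** Given $\zeta$, put $\mathcal C_g^\zeta=\mathcal C_g(R_g)$ and $\circledast=\Phi_{\lambda_{g,h}}$, as in (1). Define the associator by

$$(X\circledast Y)\circledast W\cong\Phi_{(\lambda_{g,h}*R_k)\odot\lambda_{gh,k}}(X,Y,W)\xrightarrow{\nu_{g,h,k}}\Phi_{(R_g*\lambda_{h,k})\odot\lambda_{g,hk}}(X,Y,W)\cong X\circledast(Y\circledast W),$$

where the outer maps are (6). By the normalization of $\zeta$, we have $\mathcal C^\zeta_e=\mathcal B$, and products with $\mathcal B$ are the given bimodule actions. Associators with an entry in $\mathcal B$ are the module and balancing constraints of the $\Phi_{\lambda_{g,h}}$. In particular the unit axioms hold.

Consider the pentagon. Substituting one binary product at a time, (6) writes each vertex as $\Phi_U$ for a bimodule $U$. At the vertex $(X_1\circledast X_2)\circledast(X_3\circledast X_4)$ there are two orders of substitution. By associativity of (6), the two resulting bimodules are identified by $\chi$. By naturality of (6), the five edges are induced by the five maps $\nu$ in (3). Since $U\mapsto\Phi_U$ is faithful, **the pentagon holds if and only if (3) holds**.

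The $\lambda_{g,h}$ are invertible, so Lemma 6(2) and (F1) show that $\mathcal C^\zeta$ is a $G$-extension. Its components are marked by $s$, and its product is marked by Lemma 6(3). Thus $\mathcal C^\zeta$ is a marked extension.

**Surjectivity.** Let $\mathcal D$ be a marked extension. By Lemma 7, choose marked equivalences $\mathcal D_g\simeq\mathcal C_g(R_g)$ with $R_g\in\mathcal A$. Take $R_e=\mathbf 1$ and the identity in degree $e$. Transport the structure of $\mathcal D$ along these equivalences.

The product $\mathcal D_g\times\mathcal D_h\to\mathcal D_{gh}$ is a multifunctor, whose constraints are the associators with one entry in $\mathcal B$. It is marked by (S2). By Lemma 6 and (F1), it is isomorphic to $\Phi_{\lambda_{g,h}}$ for an invertible bimodule $\lambda_{g,h}\in\mathcal A$. When $g$ or $h$ is $e$, choose the regular bimodule and the canonical isomorphism.

The pentagons with one entry in $\mathcal B$ say that each associator of $\mathcal D$ is an isomorphism of multifunctors. By Lemma 6(2), it comes from a unique bimodule isomorphism $\nu_{g,h,k}$. Our choices make $\nu$ normalized, and the pentagon gives (3). Hence $\mathcal D\simeq\mathcal C^\zeta$ as marked extensions.

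**Equivalences.** An equivalence of marked extensions $\mathcal C^\zeta\to\mathcal C^{\zeta'}$ consists of marked bimodule equivalences $F_g$, with $F_e=\mathrm{id}$, and isomorphisms of multifunctors

$$F_g(X)\circledast'F_h(Y)\to F_{gh}(X\circledast Y).$$

These isomorphisms are the module constraints when $g$ or $h$ is $e$, and they satisfy the axiom of a monoidal functor.

By Lemma 6, the $F_g$ correspond to invertible bimodules $u_g\in\mathcal A$, and the isomorphisms correspond to normalized maps $\tau_{g,h}$. By (6), the monoidal functor axiom becomes (4). Thus the marked extensions are equivalent exactly when the data are equivalent. ∎

## 6. The $G$-crossed case

We need to glue isomorphisms of actions given on two subcategories.

**Lemma 8.** *Let $\mathcal K_1,\mathcal K_2\subset\mathcal Z$ be tensor subcategories, and let $T,T'$ be braided autoequivalences of $\mathcal Z$. Monoidal isomorphisms $\eta_i:T|_{\mathcal K_i}\to T'|_{\mathcal K_i}$ that agree on $\mathcal K_1\cap\mathcal K_2$ extend uniquely to a monoidal isomorphism on $\mathcal K_1\vee\mathcal K_2$.*

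*Proof.* On products $x_1x_2$ with $x_i\in\mathcal K_i$, we must take $\eta=\eta_1\otimes\eta_2$.

A morphism $f:x_1x_2\to y_1y_2$ corresponds by duality to a morphism $y_1^*x_1\to y_2x_2^*$. Its image $w$ lies in $\mathcal K_1\cap\mathcal K_2$. Therefore

$$f=(\mathrm{id}_{y_1}\otimes q)(p\otimes\mathrm{id}_{x_2}),$$

with $p:x_1\to y_1w$ in $\mathcal K_1$ and $q:wx_2\to y_2$ in $\mathcal K_2$. Since $\eta_1$ and $\eta_2$ agree on $w$, the map $\eta$ is natural with respect to $f$.

Apply (F4) to the surjective tensor functor $\mathcal K_1\boxtimes\mathcal K_2\to\mathcal K_1\vee\mathcal K_2$. Every object of the target is then the cokernel of a morphism between such products. So $\eta$ extends uniquely by exactness. It is monoidal on products because $T$ and $T'$ are braided, and hence on their quotients. ∎

### Proof of Theorem 1

Let $\mathcal B_+,\mathcal B_-\subset\mathcal Z$ be the images of $b\mapsto(b,c_{b,-})$ and $b\mapsto(b,c^{-1}_{-,b})$. From the definitions, the centralizer of $\mathcal B_-$ is $\mathcal B_+$, and $\mathcal B_+\cap\mathcal B_-=\mathcal E$.

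A $G$-crossed structure on an extension $\mathcal D$ is equivalent to a *relative braiding*. This is a natural family of isomorphisms $c_{Y,b}:Yb\to bY$, for $Y\in\mathcal D$ and $b\in\mathcal B$, that extends the braiding of $\mathcal B$ and satisfies both hexagons. Equivalences correspond as well [DN21, Proposition 8.11].

In a $G$-crossed extension, both families $c_{b,Y}$ and $c_{Y,b}^{-1}$ satisfy (S1)–(S3). By (F2), the first identifies the induced action on $\mathcal B_+$ with the given action on $\mathcal B$. The second trivializes the induced action on $\mathcal B_-$. On $\mathcal E$, the two identifications differ by the trivialization $\epsilon^{\mathcal D}$ defined by

$$c_{x,Y}\circ c_{Y,x}=\mathrm{id}_Y\otimes\epsilon^{\mathcal D}_{g,x}\qquad(x\in\mathcal E,\ Y\in\mathcal D_g).$$

Let $\mathcal L$ be the centralizer of $\mathcal A$ in $\mathcal B$, and put $\mathcal K=\mathcal L_+\vee\mathcal B_-$. The centralizer of $\mathcal K$ in $\mathcal Z$ is the copy in $\mathcal B_+$ of the centralizer of $\mathcal L$ in $\mathcal B$. By (F6), this is $\mathcal A_+$, and $\mathcal K=(\mathcal A_+)'$.

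A marking over $\mathcal K$ restricts to two pieces of data:

- a marking over $\mathcal B_-$, which is the inverse of a relative braiding, and hence a $G$-crossed structure;
- a marking over $\mathcal L_+$, which is an isomorphism $\eta:T^{\mathcal D}|_{\mathcal L}\to T^{\mathcal C}|_{\mathcal L}$.

Two such pieces agree on $\mathcal L_+\cap\mathcal B_-=\mathcal E$ exactly when $\eta_g\epsilon_g^{\mathcal D}=\epsilon_g^{\mathcal C}$. When they agree, Lemma 8 glues them for each $g$. Its uniqueness statement shows that the glued isomorphisms respect compositors. It also shows that an equivalence respecting both pieces respects the glued marking.

Thus extensions marked over $\mathcal K$ are exactly the pairs in Theorem 1, and Theorem 3 applies. ∎

The relative braiding of $\mathcal C^\zeta$ is the original map $c_{X,b}$. For $R_g=\mathbf 1$, the product, associator and relative braiding are those of [Z2, Proposition 3.3 and Lemma 3.7]. So in that case $\mathcal C^\zeta$ is the $G$-crossed category of [Z2, Theorem 3.8].

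### Proof of Corollary 2

For part 1, take $\mathcal A=\mathcal B$. Then $\mathcal A'=\mathcal E$, and $\eta=\epsilon^{\mathcal C}(\epsilon^{\mathcal D})^{-1}$ is forced.

For part 2, take $\mathcal A=\mathcal E$, so that $\mathcal A'=\mathcal B$. The action on $\mathcal E$ is trivialized by $\epsilon^{\mathcal C}$. Part 1, applied to the extension $\mathcal E\boxtimes\mathrm{Vec}_G$ of $\mathcal E$, identifies $\mathrm{Zest}(G,\mathcal E)$ with the classes of $G$-crossed extensions of $\mathcal E$.

For part 3, the surjectivity proof in §5 shows that one can take all $R_g=\mathbf 1$ exactly when there are marked equivalences $\mathcal D_g\simeq\mathcal C_g$. Here $\mathcal K=\mathcal B_-$, and the marking identifies the right action with the left one. So marked bimodule equivalences are the same as left $\mathcal B$-module equivalences. ∎

## 7. Tannakian subcategories and obstructions

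### Proof of Theorem 4

Let $\mathsf f:\mathcal A\to\mathrm{Vec}$ be the symmetric fiber functor. Let $\Gamma$ be the group of pairs $(g,\gamma)$, where $\gamma_x:\mathsf f(x)\to\mathsf f(x^g)$ is a monoidal natural isomorphism. The product is

$$(g,\gamma)(h,\delta)=(gh,\ x\mapsto\delta_{x^g}\gamma_x).$$

Symmetric fiber functors are unique up to isomorphism, so $\pi:\Gamma\to G$ is onto. By Tannaka duality its kernel is $H$, and $\mathcal A$ is the category of right representations of $H$.

We compute $\mathrm{Zest}(G,\mathcal A)$ in the model $\mathcal B=\mathrm{Vec}_H$, $\mathcal C=\mathrm{Vec}_\Gamma$. Embed $\mathcal A$ in $\mathcal Z(\mathrm{Vec}_H)$ as the objects supported at the identity of $H$. This subcategory is its own centralizer. The maps $\gamma_x$ define isomorphisms $x\otimes\Bbbk_\gamma\to\Bbbk_\gamma\otimes x^g$ satisfying (S1)–(S3). So $\mathcal C$ induces the given action on $\mathcal A$. By Theorem 3, it remains to classify extensions $\mathcal D$ of $\mathrm{Vec}_H$ marked over $\mathcal A$.

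Such a $\mathcal D$ is semisimple by (F1). For simple $Y\in\mathcal D_g$, the marking $t_{x,Y}$ is a linear map $\mathsf f(x)\to\mathsf f(x^g)$. By (S1), it defines an element $\deg Y\in\pi^{-1}(g)$. Conditions (S2) and (S3) say exactly that $\deg$ is a $\Gamma$-grading extending the standard grading of $\mathrm{Vec}_H$.

Since $\mathcal D_g$ is indecomposable, $H$ acts transitively on its simple objects. The map $\deg$ is $H$-equivariant, so there is exactly one simple object of each degree. Hence $b\mapsto Yb$ is an equivalence $\mathcal B\to\mathcal D_g$. By (F1), $Y\otimes-:\mathcal D_h\to\mathcal D_{gh}$ is then an equivalence, so products of simple objects are simple.

Thus $\mathcal D\simeq\mathrm{Vec}_\Gamma^\alpha$ for a normalized 3-cocycle $\alpha$ with $\alpha|_H=1$. Every such $\alpha$ gives a marked extension. Marked equivalences preserve $\Gamma$-degrees and are the identity on $\mathrm{Vec}_H$. They are therefore given by normalized 2-cochains that are trivial on $H$. The equivalence classes are $H^3(\Gamma,H;\Bbbk^\times)$. ∎

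### Proof of Theorem 5

Fix a normalized 4-cocycle $\omega$ on $G$. Define an *$\omega$-extension* by the conditions in the converse part of (F1), except that the pentagon holds only up to the scalar $\omega(g,h,k,l)$. Define an *$\omega$-datum* by inserting the same scalar in (3).

Since $H^4(\mathbb Z/n,\Bbbk^\times)=0$, the restriction of an $\omega$-extension to a cyclic subgroup becomes an extension after rescaling associators. So its components are still exact, indecomposable and invertible, and Lemma 7 applies to them. Since $\omega$ is normalized, pentagons with an entry in $\mathcal B$ hold exactly.

The proof in §5 uses the remaining pentagons only to match their two sides with the two sides of (3). It therefore gives a bijection between classes of $\omega$-data over $\mathcal A$ and classes of marked $\omega$-extensions.

Now let $\mathcal B$ be a non-degenerate braided fusion category. By [ENO, §§5, 7–8], braided actions $T$ correspond to monoidal functors from $G$ to the categorical Picard group of $\mathcal B$. Such a functor is a family of invertible module categories with products that are associative up to isomorphism. Choosing normalized associators gives an $\omega$-extension marked over $\mathcal B_-$, and by definition $O_4(T)=[\omega]$. Every $\omega$-extension marked over $\mathcal B_-$ arises in this way.

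As in §6, the marking extends to $\mathcal K$ exactly when $T|_{\mathcal A'}\cong T^{\mathcal C}|_{\mathcal A'}$. Hence

$$\Omega=\{[\omega]:\text{an }\omega\text{-datum over }\mathcal A\text{ exists}\}.$$

This set depends only on $\mathcal A$ and its action.

For $\mathcal A\simeq\mathrm{Rep}(H)$, use the model $\mathrm{Vec}_H\subset\mathrm{Vec}_\Gamma$. The proof of Theorem 4 shows that marked $\omega$-extensions are given by normalized 3-cochains $\alpha$ on $\Gamma$ with $\alpha|_H=1$ and $d\alpha=\pi^*\omega$. Such an $\alpha$ exists exactly when $\pi^*\omega$ is trivial in $H^4(\Gamma,H;\Bbbk^\times)$. If $\pi$ has a homomorphic section, pulling back along it shows that $[\omega]$ is trivial. ∎

## 8. Two examples

**Ordinary zesting can miss almost all extensions with a given action.** Let $p$ be prime, $H=(\mathbb Z/p)^n$, $G=\mathbb Z/p$ and $\mathcal A=\mathcal B=\mathrm{Rep}(H)$. All $G$-crossed extensions induce the trivial action on $\mathcal B$, and $\Gamma=H\times G$.

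Since $H$ is a retract of $\Gamma$, the group $H^3(\Gamma,H;\Bbbk^\times)$ is the kernel of restriction from $\Gamma$ to $H$. The group $H^3((\mathbb Z/p)^m,\Bbbk^\times)$ has order $p^{m+\binom m2+\binom m3}$. So (1) produces exactly $p^{1+n+\binom n2}$ inequivalent extensions from any given one. Ordinary zesting produces at most $|H^2(G,\widehat H)|\,|H^3(G,\Bbbk^\times)|=p^{1+n}$.

**Ranks and dimensions of simple objects can change.** An Ising braided category is a $\mathbb Z/2$-crossed extension of $\mathrm{sVec}=\langle f\rangle$. Its odd component is the category of modules over the Clifford algebra $R=\mathbf 1\oplus f$. By the proof of Theorem 3, this rank-three category is a zesting of the pointed rank-four category $\mathrm{sVec}\boxtimes\mathrm{Vec}_{\mathbb Z/2}$, with algebra $R$ in odd degree. Ordinary zesting preserves both rank and pointedness.
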